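# Normalizers of subnormal subsystems as stabilizers: a short proof of Henke's theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henke proved that every partial subnormal subgroup of a regular locality has a "regular normalizer", which is again a regular locality. She used it to construct normalizers and centralizers of subnormal subsystems of saturated fusion systems. We give a shorter proof of all these results. A regular locality acts on the set of its partial subnormal subgroups, and the regular normalizer is a stabilizer for this action. The theory of kernels of localities, on which the original proof depends, is not needed.

## 1. The theorem and earlier work

Throughout, $(\mathcal L,\Delta,S)$ is a regular locality over $\mathcal F$ and $\mathcal H$ is a partial subnormal subgroup of $\mathcal L$. Put

$$T=S\cap\mathcal H,\qquad \mathcal E=\mathcal F_T(\mathcal H),\qquad E=E(\mathcal L),\qquad U=S\cap E,$$

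$$G=N_{\mathcal L}(U),\qquad X=N_G(\mathcal H),\qquad \mathcal N=EX.$$

The set $\mathcal N$ is the *regular normalizer* of $\mathcal H$. The main theorem of [H] is the following.

**Theorem A (Henke).** *The set $\mathcal N$ is a partial subgroup of $\mathcal L$. For every $S_0\in\mathrm{Syl}_p(X)$ the following hold.*

- **(a)** *$\mathcal F_0=\mathcal F_{S_0}(\mathcal N)$ is saturated, and $(\mathcal N,\delta(\mathcal F_0),S_0)$ is a regular locality.*
- **(b)** *$\mathcal H\trianglelefteq\mathcal N$. If $T\le S_0$, then $T=S_0\cap\mathcal H$ and $\mathcal E\trianglelefteq\mathcal F_0$.*
- **(c)** *$E(\mathcal N)=E$, $S_0\cap E=U$ and $E(\mathcal F_0)=E(\mathcal F)$. Moreover, $\mathrm{Comp}(\mathcal N)=\mathrm{Comp}(\mathcal L)$ and $\mathrm{Comp}(\mathcal F_0)=\mathrm{Comp}(\mathcal F)$.*
- **(d)** *$S\cap\mathcal N=N_S(\mathcal H)$.*
- **(e)** *Let $\mathcal X$ be a partial subgroup of $\mathcal L$ with $\mathcal H\trianglelefteq\mathcal X$. If $\mathcal X$ carries a locality structure $(\mathcal X,\Gamma_{\mathcal X},S_{\mathcal X})$ with $T\le S_{\mathcal X}$, then $\mathcal X\subseteq\mathcal N$.*
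- **(f)** *$C_{\mathcal L}(T)\subseteq\mathcal N$, and $C_{\mathcal L}(\mathcal H)=C_{\mathcal N}(\mathcal H)\trianglelefteq\mathcal N$.*

We prove this in Sections 3 and 4. The other four theorems in the introduction of [H] concern fusion systems. They are proved in Section 5, as Theorem B.

**Earlier work.** For normal subsystems, centralizers and products with $p$-subgroups are due to Aschbacher [A1], with new constructions in [H1, H2]. Aschbacher [A2] constructed the normalizer of a component, and Oliver [O2] that of a set of components.

The only proof of the general case known to me is the one in [H]. It obtains (a) from a theorem of Grazian and Henke [GH, Theorem 6.1]. That theorem rests on their theory of kernels and on a new saturation criterion, proved by reopening the proof of [BCGLO, Theorem 2.2] and generalizing an argument of Oliver [O1].

**What is new.** The theorems are Henke's. The proof is simpler in three ways.

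1. We realize $\mathcal N$ as a stabilizer. This gives $\mathcal H\trianglelefteq\mathcal N$, parts (d) and (e), and $C_{\mathcal L}(T)\subseteq\mathcal N$ *before* $\mathcal N$ is known to be a locality. The last inclusion, a consequence of (a) in [H], now gives the characteristic $p$ property needed for (a). No comparison of $X$ with the normalizers of $E(\mathcal H)$ or $\mathcal H\cap G$ is required.
2. After a change of Sylow subgroup, $\mathcal F_0$ lies inside the saturated system $\mathcal F$. We use this to apply the classical criterion of [BCGLO] as it stands. Kernels and the new saturation criterion drop out.
3. We show that $\mathrm{Aut}_{\mathcal H}(P)$ is subnormal in $\mathrm{Aut}_{\mathcal F}(P)$ for every $P\le N_S(\mathcal H)$ (Proposition 6). In [H], subnormality is proved for certain $P$ and only in a subgroup of $\mathrm{Aut}_{\mathcal F}(P)$, and a series of lemmas moves $P$ into a position where this suffices. Those lemmas become unnecessary.

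No result of [H] or [GH] is used. Arguments adapted from those papers are credited where they occur. We rely on the same general theory of regular localities and normal subsystems as [H] does.

## 2. Background

We follow [AKO] for fusion systems and [C2] for localities, and write maps on the right. The product $\Pi$ of a locality is defined on a set $\mathbf D$ of words. The set $\mathbf D(f)$ consists of those $x$ for which $x^f=\Pi(f^{-1},x,f)$ is defined.

For a word $w$, let $S_w$ be the group of elements of $S$ whose successive conjugates by the letters of $w$ are defined and lie in $S$. Let $c_w\colon S_w\to S$ be the resulting map. For $\mathcal Y\subseteq\mathcal L$, a *$\mathcal Y$-map* is a restriction of some $c_w$ with all letters of $w$ in $\mathcal Y$. If $\mathcal Y$ is a partial subgroup, then $\mathcal F(\mathcal Y):=\mathcal F_{S\cap\mathcal Y}(\mathcal Y)$ consists of the $\mathcal Y$-maps on subgroups of $S\cap\mathcal Y$.

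A finite group $Y$ has *characteristic $p$* if $C_Y(O_p(Y))\le O_p(Y)$. This property passes to subnormal subgroups and to normalizers and centralizers of $p$-subgroups. Recall also that if $P$ is a $p$-group and $Q\trianglelefteq P$, then the automorphisms of $P$ which are trivial on $Q$ and on $P/Q$ form a $p$-group.

The first two facts hold in any locality.

**(F1)** [C2, §2 and 3.1, 3.11, 3.12] We have $w\in\mathbf D$ if and only if $S_w\in\Delta$, and then $c_{\Pi(w)}$ extends $c_w$. Normalizers of objects are groups. Let $\mathcal K\trianglelefteq\mathcal L$ and $V=S\cap\mathcal K$. Then $V$ is strongly closed and is a maximal $p$-subgroup of $\mathcal K$. We have $P^kV=PV$ for $k\in\mathcal K$ and $P\le S_k$. Every $f\in\mathcal L$ has a *splitting*
$$f=kg,\qquad k\in\mathcal K,\quad g\in N_{\mathcal L}(V),\quad S_f=S_{(k,g)}.$$

**(F2)** Suppose that every $\mathcal F$-centric subgroup outside $\Delta$ has a conjugate $P$ with $\mathrm{Out}_S(P)\cap O_p(\mathrm{Out}_{\mathcal F}(P))\ne1$. Then $\mathcal F$ is saturated and $\mathcal F^{cr}\subseteq\Delta$. This is [BCGLO, Theorem 2.2], since the fusion system of a locality is $\Delta$-generated and $\Delta$-saturated [C1, §2].

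A *linking locality* is one for which $\mathcal F$ is saturated, $\mathcal F^{cr}\subseteq\Delta$, and the normalizers of objects have characteristic $p$. In a linking locality every element normalizes $O_p(\mathcal F)$ [CH, Theorem E(a)], and $Q=O_p(N_{\mathcal L}(Q))$ for $Q\in\mathcal F^{cr}$ [H3, Lemma 6.2]. A linking locality is *regular* if $\Delta$ is the set $\delta(\mathcal F)$ recalled in (F6). Every saturated fusion system has a regular locality [H4, Introduction].

The remaining facts concern regular localities, whose theory originates in [C3].

**(F3)** [H4, Theorem 3, Theorem 10.16, Corollary 10.19] A partial subnormal subgroup $\mathcal K$ is a regular locality over $\mathcal F(\mathcal K)$, with Sylow subgroup $V=S\cap\mathcal K$. If $\mathcal K\trianglelefteq\mathcal L$, then
$$C_{\mathcal L}(\mathcal K)\trianglelefteq\mathcal L,\qquad \delta(\mathcal F(\mathcal K))=\{Q\le V: QC_S(\mathcal K)\in\Delta\},$$
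and every $g\in N_{\mathcal L}(V)$ satisfies $\mathcal K\subseteq\mathbf D(g)$ and $\mathcal K^g=\mathcal K$.

**(F4)** [H4, Theorem 4, Theorem 11.18, Lemma 4.9] The layer $E$ is the product of the components, and $E\trianglelefteq\mathcal L$. A component is never a group of characteristic $p$. A component not contained in $\mathcal H$ centralizes $\mathcal H$. The product $\widehat{\mathcal H}$ of $\mathcal H$ with all such components is a partial subnormal subgroup, with $E\subseteq\widehat{\mathcal H}$ and $\mathcal H\trianglelefteq\widehat{\mathcal H}$.

**(F5)** [CH, Theorems A, E, F] The map $\mathcal K\mapsto\mathcal F(\mathcal K)$ is a bijection from partial subnormal subgroups to subnormal subsystems. It matches partial normal subgroups with normal subsystems, components with components, and $E$ with $E(\mathcal F)$.

**(F6)** Let $\mathcal F^s$ be the set of *subcentric* subgroups, that is, those whose fully normalized conjugates have constrained normalizers. It contains $\mathcal F^c$. With $O=O_p(\mathcal F)$, we have $\delta(\mathcal F)=\{P\le S:P\cap UO\in\mathcal F^s\}$. Moreover, $P\in\delta(\mathcal F)$ if and only if $PO\in\delta(\mathcal F)$ [H4, Lemmas 10.2, 10.6, 11.9]. Finally, $E(\mathcal F)^s=\delta(E(\mathcal F))\subseteq\delta(\mathcal F)$ [CH, Lemma 7.22].

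By (F3) and (F6), the members of $\delta(\mathcal F)$ inside $U$ are exactly those of $E(\mathcal F)^s$. As $PO\cap UO=(PO\cap U)O$, it follows that
$$\delta(\mathcal F)=\{P\le S: PO\cap U\in E(\mathcal F)^s\}.\tag{1}$$

## 3. The action

Since $U\in\Delta$, the group $G$ has characteristic $p$ and Sylow subgroup $S$. Every $S_w$ contains $O_p(\mathcal F)$, so (1) gives
$$w\in\mathbf D\iff U\cap S_w\in\Delta.\tag{2}$$
Hence a word in $\mathbf D$ stays in $\mathbf D$ if we attach letters from $G$ at either end, or insert a pair $(g,g^{-1})$ with $g\in G$. In particular, $G$ acts on $\mathcal L$ by automorphisms, via conjugation. Also, if $f=eg$ with $g\in G$, then
$$\mathbf D(f)=\mathbf D(e)\quad\text{and}\quad x^f=(x^e)^g\ \text{ for } x\in\mathbf D(f).\tag{3}$$

Given $f\in\mathcal L$, write $f=eg$ with $e\in E$ and $g\in G$, and define
$$\mathcal H\cdot f:=\mathcal H^g.$$

**Lemma 1.** *This is a well-defined action of $\mathcal L$ on its partial subnormal subgroups: $(\mathcal H\cdot f_1)\cdot f_2=\mathcal H\cdot(f_1f_2)$ whenever $(f_1,f_2)\in\mathbf D$. The stabilizer of $\mathcal H$ is $\mathcal N$. It is a partial subgroup with $\mathcal N\cap G=X$ and $\mathcal H\trianglelefteq\mathcal N$.*

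*Proof.* By (F4), $G\cap\widehat{\mathcal H}\le X$. If $eg=e'g'$, then $g'g^{-1}=e'^{-1}e\in G\cap E\le X$. So $\mathcal H\cdot f$ is well defined.

Let $(f_1,f_2)\in\mathbf D$ and take splittings $f_i=e_ig_i$. Then $(e_1,g_1,e_2,g_2)\in\mathbf D$. Inserting $(g_1^{-1},g_1)$ gives
$$f_1f_2=\bigl(e_1e_2^{g_1^{-1}}\bigr)(g_1g_2).$$
Thus we have an action. By definition the stabilizer of $\mathcal H$ is $EX=\mathcal N$, and it meets $G$ in $X$. A stabilizer is a partial subgroup.

If $h=eg\in\mathcal H$, then $g=e^{-1}h\in G\cap\widehat{\mathcal H}\le X$. So $\mathcal H\subseteq\mathcal N$. Normality follows from (3), because $E\subseteq\widehat{\mathcal H}$ and $\mathcal H\trianglelefteq\widehat{\mathcal H}$. ∎

Words act letter by letter. The next lemma shows that the action can be read off from $T$. It unifies and extends arguments in [H] for elements normalizing $T$.

**Lemma 2.** *If $T\le S_f$, then $\mathcal H\subseteq\mathbf D(f)$ and $\mathcal H^f=\mathcal H\cdot f$. If $w$ is a word with $T\le S_w$, then $c_w$ carries $\mathcal E$ onto $\mathcal F(\mathcal H\cdot w)$. In particular,*
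$$\mathcal H\cdot w=\mathcal H\iff c_w|_T\in\mathrm{Aut}(\mathcal E).$$

*Proof.* Take a splitting $f=eg$. Then $T\le S_e$ and $T^e\le S\cap\mathcal H=T$. By (F3), applied to $\mathcal H\trianglelefteq\widehat{\mathcal H}$, we have $\mathcal H\subseteq\mathbf D(e)$ and $\mathcal H^e=\mathcal H$. The first claim follows from (3).

The group $T^f=T^g\le S$ is a maximal $p$-subgroup of $\mathcal H^g$, so it equals $S\cap\mathcal H^f$. For $h\in\mathcal H$ we have $(f^{-1},h,f)\in\mathbf D$, so $c_f$ carries $c_h|_{T\cap S_h}$ to a restriction of $c_{h^f}$. Hence $\mathcal E^{c_f}\subseteq\mathcal F(\mathcal H^f)$. The same argument for $\mathcal H^f$ and $f^{-1}$ gives equality.

The claim for words follows by induction, and the equivalence follows from the injectivity in (F5). ∎

In particular,
$$C_{\mathcal L}(T)\subseteq\mathcal N.\tag{4}$$

We also need a Frattini argument for morphisms. For a partial subgroup $\mathcal K$ and $P\le S$, let $\mathrm{Aut}_{\mathcal K}(P)$ be the group of automorphisms of $P$ which are $\mathcal K$-maps.

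**Lemma 3.** *Let $\mathcal K\trianglelefteq\mathcal L$, $V=S\cap\mathcal K$ and $P\le S$. Every $\mathcal F$-morphism on $P$ is a $\mathcal K$-map followed by an $N_{\mathcal L}(V)$-map. Moreover, $\mathrm{Aut}_{\mathcal K}(P)\trianglelefteq\mathrm{Aut}_{\mathcal F}(P)$.*

*Proof.* Let $g\in N_{\mathcal L}(V)$, $k\in\mathcal K$ and $Q\le S_g\cap S_k$. Then $Q^k\le QV\le S_g$, and $(g^{-1},k,g)\in\mathbf D$ by (F3). Thus $c_g^{-1}c_kc_g=c_{k^g}$ on $Q^g$. By iteration, $c_g$ conjugates $\mathcal K$-maps on subgroups of $S_g$ to $\mathcal K$-maps.

By splitting, every morphism is a composite of $\mathcal K$-maps and such maps $c_g$. So we can move the $c_g$ to the right, and conjugation by any morphism takes $\mathcal K$-automorphisms to $\mathcal K$-automorphisms. ∎

The case $\mathcal K=E$ says:
$$\text{every morphism of }\mathcal F\text{ has the form }\psi c_g,\text{ with }\psi\text{ an }E\text{-map and }g\in G.\tag{5}$$

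## 4. The stabilizer is regular

The following is a variant of [GH, Lemma 4.3].

**Lemma 4.** *Let $Y$ be a finite group and $V\le K\trianglelefteq Y$. If $K$ and $C_Y(V)$ have characteristic $p$, then so does $Y$.*

*Proof.* Put $C=C_Y(O_p(Y))$. Then $[K,C]\le C_K(O_p(K))\le O_p(K)$, and $C$ centralizes $O_p(K)$. So for $y\in C$ and $k\in K$, the $p$-element $z=[k,y]$ satisfies $k^{y^n}=kz^n$ for all $n$. Hence the $p'$-elements of $C$ centralize $K$.

Thus $D=O^p(C)$ is normal in $C_Y(V)$ and has characteristic $p$. But $O_p(D)\le O_p(Y)$ is central in $D$. So $D$, and hence $C$, is a $p$-group. Therefore $C\le O_p(Y)$. ∎

**Proposition 5.** *Let $S_0\in\mathrm{Syl}_p(X)$ and $\mathcal F_0=\mathcal F_{S_0}(\mathcal N)$. Then $(\mathcal N,\delta(\mathcal F_0),S_0)$ is a regular locality with layer $E$, and $S_0\cap E=U$.*

*Proof.* Choose $g\in G$ with $S_0\le S^g$. The regular locality $(\mathcal L,\Delta^g,S^g)$ has the same $E$, $U$, $G$, $X$ and $\mathcal N$. So we may assume $S_0\le S$. Then $S_0=S\cap\mathcal N$, $S_0\cap E=U$ and $\mathcal F_0\subseteq\mathcal F$. Put
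$$\Gamma=\{P\le S_0:P\cap U\in\Delta\}.$$

*Step 1: $(\mathcal N,\Gamma,S_0)$ is a locality.* The set $\Gamma$ is closed under conjugates and overgroups in $S_0$. By (2), a word in $\mathcal N$ lies in $\mathbf D$ exactly when it conjugates a member of $\Gamma$ successively into $S_0$. A $p$-subgroup of $\mathcal N$ containing $S_0$ meets $E$ in $U$, by the maximality of $U$. It therefore lies in $\mathcal N\cap G=X$ and equals $S_0$.

*Step 2: $Y=N_{\mathcal N}(P)$ has characteristic $p$ for all $P\in\Gamma$.* As $Y$ is the normalizer of $P$ in the group $N_{\mathcal N}(P\cap U)$, we may assume $P\le U$. We use Lemma 4 and downward induction on $|P|$.

- If $P=U$, then $Y=X$. Take $K=\mathcal H\cap G$, which is subnormal in $G$, and $V=T$. By (4), $C_Y(V)=C_G(T)$, which has characteristic $p$.
- If $P<U$, take $K=N_E(P)\trianglelefteq N_{\mathcal L}(P)$ and $V=N_U(P)>P$. Then $C_Y(V)=C_{\mathcal N}(V)$ is normal in $N_{\mathcal N}(V)$, so it has characteristic $p$ by induction.

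*Step 3: $\mathcal F_0$ is saturated and $\mathcal F_0^{cr}\subseteq\Gamma$.* Let $P\notin\Gamma$ be $\mathcal F_0$-centric, and put $Q=P\cap U$. By (F6), $Q$ is not $E(\mathcal F)$-centric. So some $\mathcal F$-conjugate $Q'$ of $Q$ has $C_U(Q')\not\le Q'$.

Let $Q^*$ be a fully $\mathcal F$-normalized conjugate of $Q$. Since $\mathcal F$ is saturated, it has morphisms on $N_S(Q')$ and on $N_S(Q)\ge P$ which take $Q'$ and $Q$, respectively, to $Q^*$. The first shows that $C_U(Q^*)\not\le Q^*$. Write the second as $\psi c_g$, using (5). Then $C_U(Q\psi)\not\le Q\psi$, because $g$ normalizes $U$. The $E$-map $\psi|_P$ lies in $\mathcal F_0$. Replacing $P$ by $P\psi$, we may therefore assume $C_U(Q)\not\le Q$.

The rest is standard (compare [AOV, Lemma 1.20]). The group $P$ fixes a nontrivial element $xZ(Q)$ of $C_U(Q)/Z(Q)$. Then $x\in N_{S_0}(P)\setminus P$. As $P$ is centric, $c_x|_P$ is not inner. It is trivial on $Q$ and on $P/Q$, and $Q$ is $\mathrm{Aut}_{\mathcal F_0}(P)$-invariant. So $c_x|_P\in O_p(\mathrm{Aut}_{\mathcal F_0}(P))$, and (F2) applies.

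Thus $(\mathcal N,\Gamma,S_0)$ is a linking locality. It remains to identify $\delta(\mathcal F_0)$.

*Step 4: $E(\mathcal F_0)=E(\mathcal F)$.* The subsystem $E(\mathcal F)$ of $\mathcal F_0$ is saturated and $\mathcal F$-invariant, hence $\mathcal F_0$-invariant [AKO, Proposition I.6.4]. Its automorphisms of $U$ are induced by elements $e\in E\cap G$, and
$$[C_{S_0}(U),e]\le C_{E\cap G}(U)=Z(U).$$
This gives the extension condition, so $E(\mathcal F)\trianglelefteq\mathcal F_0$.

We exclude further components as in [H]. Let $\mathcal L'$ be a regular locality over $\mathcal F_0$. By (F5), $E(\mathcal F)$ corresponds to some $E'\trianglelefteq\mathcal L'$, and $U\subseteq E'=E(E')\subseteq E(\mathcal L')$. By Step 2, $N_{\mathcal F_0}(U)=\mathcal F_{S_0}(X)$ is constrained. Hence $U\in\delta(\mathcal F_0)$ by (F6), and $N_{\mathcal L'}(U)$ is a group of characteristic $p$. A component of $\mathcal L'$ not contained in $E'$ would centralize $U$, and so be a subnormal subgroup of this group. This contradicts (F4). Therefore $E'=E(\mathcal L')$.

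*Step 5: regularity.* Put $O_0=O_p(\mathcal F_0)$. By Step 4 and (1),
$$\delta(\mathcal F_0)=\{P\le S_0:PO_0\in\Gamma\}.$$
Every element of $\mathcal N$ normalizes $O_0$. So $\delta(\mathcal F_0)$ and $\Gamma$ define the same set of words. For $P\in\delta(\mathcal F_0)$, the group $N_{\mathcal N}(P)$ is the normalizer of $P$ in $N_{\mathcal N}(PO_0)$, so it has characteristic $p$. Hence $(\mathcal N,\delta(\mathcal F_0),S_0)$ is regular. Its layer is $E$, by Step 4 and (F5). ∎

**Proof of Theorem A.** Lemma 1 shows that $\mathcal N$ is a partial subgroup, that $\mathcal H\trianglelefteq\mathcal N$, and that (d) holds. Proposition 5 gives (a). With (F5) it also gives (c), because the components of a regular locality are those of its layer.

Since $T$ is a maximal $p$-subgroup of $\mathcal H$, every $p$-subgroup of $\mathcal L$ containing $T$ meets $\mathcal H$ in $T$. With (F5), this completes (b).

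In (e), the same observation gives $S_{\mathcal X}\cap\mathcal H=T$, so $\mathcal X=\mathcal HN_{\mathcal X}(T)$ by (F1). For $f\in N_{\mathcal X}(T)$, Lemma 2 gives $\mathcal H\cdot f=\mathcal H^f\subseteq\mathcal H$. Comparing cardinalities shows that $f\in\mathcal N$. Hence $\mathcal X\subseteq\mathcal N$.

Finally, (f) follows from (4) and from (F3) applied to $\mathcal H\trianglelefteq\mathcal N$. ∎

## 5. The theorems on fusion systems

We recall the definitions of [H]. Put
$$N_{\mathcal F}(\mathcal E)=\mathcal F(\mathcal N),\qquad C_{\mathcal F}(\mathcal E)=\mathcal F(C_{\mathcal L}(\mathcal H)),\qquad Z=C_S(\mathcal H),$$
$$R=N_S(\mathcal E)=\{s\in N_S(T):c_s|_T\in\mathrm{Aut}(\mathcal E)\}.$$
By Lemma 2, $R=S\cap\mathcal N$. So the two systems are over $R$ and $Z$, respectively.

Let $N_{\mathcal F}(T,\mathcal E)$ be generated over $R$ by the $\varphi\in\mathrm{Hom}_{\mathcal F}(P,R)$ with $T\le P\le R$ and $\varphi|_T\in\mathrm{Aut}(\mathcal E)$. Let $A_{\mathcal F}(P)$ be generated by the $p'$-elements $\varphi\in\mathrm{Aut}_{\mathcal F}(P)$ with $[P,\varphi]\le P\cap T$ and $\varphi|_{P\cap T}\in\mathrm{Aut}_{\mathcal E}(P\cap T)$. For $Y\le R$, put
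$$\mathcal EY=(\mathcal EY)_{\mathcal F}=\langle A_{\mathcal F}(P):P\le TY,\ P\cap T\in\mathcal E^{cr}\rangle_{TY}.$$

Subsystems $\mathcal F_i$ over $S_i$ $(i=1,2)$ *commute* if $\mathcal F_i\subseteq C_{\mathcal F}(S_{3-i})$ and $S_1\cap S_2\le Z(\mathcal F_i)$ for both $i$. A subsystem is *weakly invariant* if its Sylow subgroup is strongly closed and its morphisms are preserved under conjugation by ambient morphisms. Finally, $\mathcal E$ is *fully normalized* if $|N_S(\mathcal E)|$ is maximal among its $\mathcal F$-conjugates. *Fully centralized* is defined likewise, using the group $C_S(\mathcal E)$ below.

**Theorem B (Henke).**

- **(a)** *For $Y\le R$, the system $\mathcal EY$ is the unique saturated subsystem $\mathcal D$ of $\mathcal F$ over $TY$ with $O^p(\mathcal D)=O^p(\mathcal E)$. Moreover, $\mathcal E\trianglelefteq\mathcal EY=\mathcal F_{TY}(\mathcal HY)$.*
- **(b)** *$\mathcal E$ is an invariant subsystem of $N_{\mathcal F}(\mathcal E)$. We have $N_{N_{\mathcal F}(\mathcal E)}(T)=N_{\mathcal F}(T,\mathcal E)$ and $C_{N_{\mathcal F}(\mathcal E)}(T)=C_{\mathcal F}(T)$.*
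- **(c)** *$N_{\mathcal F}(\mathcal E)=\langle\mathcal ER,N_{\mathcal F}(T,\mathcal E)\rangle_R$. It contains every saturated $\mathcal D\subseteq\mathcal F$ with $\mathcal E\trianglelefteq\mathcal D$.*
- **(d)** *If $\mathcal F$ has a model $M$, and $H$ is subnormal in $M$ with $T=S\cap H$ and $\mathcal E=\mathcal F_T(H)$, then $N_{\mathcal F}(\mathcal E)=\mathcal F_{N_S(H)}(N_M(H))$.*
- **(e)** *There is a largest subgroup $C_S(\mathcal E)$ among the $Y\le S$ with $\mathcal E\subseteq C_{\mathcal F}(Y)$, namely $Z$.*
- **(f)** *$C_{\mathcal F}(\mathcal E)$ is a weakly invariant subsystem of $N_{\mathcal F}(\mathcal E)$. It commutes with $\mathcal E$, and contains every saturated subsystem of $\mathcal F$ which commutes with $\mathcal E$.*
- **(g)** *If $\mathcal E$ is fully centralized, then $C_{\mathcal F}(\mathcal E)$ is saturated and equals $\langle O^p(\mathrm{Aut}_{C_{\mathcal F}(T)}(P)):P\le Z\rangle_Z$.*
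- **(h)** *If $\mathcal E$ is fully normalized, then it is fully centralized, $N_{\mathcal F}(\mathcal E)$ is saturated, and $E(N_{\mathcal F}(\mathcal E))=E(\mathcal F)$. Both $\mathcal E$ and $C_{\mathcal F}(\mathcal E)=C_{N_{\mathcal F}(\mathcal E)}(\mathcal E)$ are then normal in $N_{\mathcal F}(\mathcal E)$.*

As in [H], we use the earlier theory for normal subsystems.

**(F7)** Suppose $\mathcal E\trianglelefteq\mathcal F$. Then statement (a) holds [H1, Theorem 1; CH, Lemma 2.33 and Theorem D(a)], and $\mathcal F=\langle\mathcal ES,N_{\mathcal F}(T)\rangle$ [A2, 1.3.2]. Also, (e), (f) and the formula in (g) hold [H2; H3, Proposition 4; CH, Theorem E(c)].

In [H1], the product is defined with $\mathcal E^c$ in place of $\mathcal E^{cr}$. This gives the same system. Indeed, $A_{\mathcal F}(P)=O^p(\mathrm{Aut}_{\mathcal EY}(P))$ when $P\cap T\in\mathcal E^c$ [H1, Lemma 4.7]. Alperin's theorem needs only $P\in(\mathcal EY)^{cr}$, and for these $P\cap T\in\mathcal E^{cr}$ [AOV, Lemma 1.20(d)].

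The problem is to show that the relevant morphisms of $\mathcal F$ lie in $\mathcal F_0$, where $\mathcal E$ is normal. The next two results do this. From now on, fix $S_0\in\mathrm{Syl}_p(X)$ with $R\le S_0$.

**Proposition 6.** *For every $P\le R$, the group $\mathrm{Aut}_{\mathcal H}(P)$ is subnormal in $\mathrm{Aut}_{\mathcal F}(P)$.*

*Proof.* Take a series $\mathcal H=\mathcal H_1\trianglelefteq\dots\trianglelefteq\mathcal H_n=\mathcal L$. Replacing each term by the intersection of its $P$-conjugates, we may assume that all terms are $P$-invariant.

The regular normalizer $\mathcal N_i$ of $\mathcal H_i$ contains $P$. By Theorem A(e), it also contains $\mathcal H_{i+1}$. Regard it as a regular locality with Sylow subgroup $S_i\ge S\cap\mathcal N_i$.

An $\mathcal H_{i+1}$-map on $P$ passes only through subgroups of $S\cap\mathcal N_i$, so it lies in $\mathcal F_{S_i}(\mathcal N_i)$. The $\mathcal H_i$-maps on $P$ are the same whether formed with $S$ or with $S_i$. Indeed, those formed with $S$ stay in $S\cap\mathcal N_i\le S_i$, and those formed with $S_i$ stay in $P(S_i\cap\mathcal H_i)=P(S\cap\mathcal H_i)\le S$ by (F1).

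Lemma 3, applied to $\mathcal H_i\trianglelefteq\mathcal N_i$, now gives $\mathrm{Aut}_{\mathcal H_i}(P)\trianglelefteq\mathrm{Aut}_{\mathcal H_{i+1}}(P)$. ∎

**Corollary 7.** *If $P\le R$ and $Q=P\cap T\in\mathcal E^{cr}$, then $A_{\mathcal F}(P)\le\mathrm{Aut}_{\mathcal H}(P)$.*

*Proof.* Let $\varphi$ be one of the $p'$-elements generating $A_{\mathcal F}(P)$. Since $\mathcal H$ is a linking locality, $H=N_{\mathcal H}(Q)$ is a group with $C_H(Q)\le Q$, and $\varphi|_Q=c_h|_Q$ for some $h\in H$.

By (F3), $QC_{S_0}(\mathcal H)$ is an object of $\mathcal N$. We compute in its normalizer, a group which contains $P$ and $H$. Note that $P$ normalizes $H$. So for $x\in P$,
$$(x\varphi)^{-1}x^h=\bigl((x\varphi)^{-1}x\bigr)[x,h]\in H.$$
This element centralizes $Q$, because $x\varphi$ and $x^h$ induce the same automorphism of $Q$. Hence it lies in $Q$, and $x^h\in(x\varphi)Q=xQ$.

Thus $h$ normalizes $P$, and $\varphi c_h^{-1}$ lies in the $p$-group $B$ of $\mathcal F$-automorphisms of $P$ which are trivial on $Q$ and on $P/Q$. We finish as in [H]. The group $A=\mathrm{Aut}_{\mathcal H}(P)$ normalizes $Q$, and hence $B$. By Proposition 6, $A$ is subnormal in $BA$. Its index is a power of $p$, so it contains every $p'$-element of $BA$, including $\varphi$. ∎

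**Proof of Theorem B.** Put $\mathcal C=C_{\mathcal L}(\mathcal H)$ and $Z_0=S_0\cap\mathcal C$. As $\mathcal C\trianglelefteq\mathcal N$, it is a regular locality over the normal subsystem $C_{\mathcal F_0}(\mathcal E)=\mathcal F_{Z_0}(\mathcal C)$ of $\mathcal F_0$. Writing $|_W$ for the full subcategory on the subgroups of $W$, we claim that
$$N_{\mathcal F}(\mathcal E)=\mathcal F_0|_R,\qquad C_{\mathcal F}(\mathcal E)=C_{\mathcal F_0}(\mathcal E)|_Z.\tag{6}$$
Apply (5) in $\mathcal N$ to a morphism $P\to R$ with $P\le R$. Its first factor passes only through subgroups of $PU\le R$, and its second is a single conjugation. So it lies in $N_{\mathcal F}(\mathcal E)$. The same argument works in $\mathcal C$, since $Z_0\cap E(\mathcal C)\le U\cap\mathcal C\le Z$. The reverse inclusions are clear.

*Part (b).* Invariance follows from (6) and $\mathcal E\trianglelefteq\mathcal F_0$. Write a generator of $N_{\mathcal F}(T,\mathcal E)$ as $\psi c_g$, using (5). The corresponding word fixes $\mathcal H$ by Lemma 2, and so do its letters from $E$. Hence $g\in X$, and the generator lies in $N_{\mathcal F}(\mathcal E)$. Both equalities follow, since $C_S(T)\le R$.

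*Parts (a) and (c).* By Corollary 7 and (6), $A_{\mathcal F}(P)=A_{\mathcal F_0}(P)$ whenever $P\le R$ and $P\cap T\in\mathcal E^{cr}$. So
$$(\mathcal EY)_{\mathcal F}=(\mathcal EY)_{\mathcal F_0}\subseteq N_{\mathcal F}(\mathcal E).$$
By (F7), this proves (a) except for uniqueness.

Let $\mathcal D\subseteq\mathcal F$ be saturated over $Y$, with $\mathcal E\trianglelefteq\mathcal D$. Then $Y\le R$, and (F7) and (b) give
$$\mathcal D=\langle(\mathcal EY)_{\mathcal D},N_{\mathcal D}(T)\rangle\subseteq\langle\mathcal ER,N_{\mathcal F}(T,\mathcal E)\rangle\subseteq N_{\mathcal F}(\mathcal E).$$
To see that the last inclusion is an equality, factor a morphism of $N_{\mathcal F}(\mathcal E)$ by Lemma 3, applied to $\mathcal H\trianglelefteq\mathcal N$. The first factor stays in $R$ by (F1), so it lies in $\mathcal F_R(\mathcal HR)=\mathcal ER$. The second lies in $N_{\mathcal F}(T,\mathcal E)$ by (6) and (b). This proves (c).

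For uniqueness in (a), put $\mathcal E'=O^p(\mathcal E)$. It is subnormal in $\mathcal F$, and $O^p(\mathcal E')=\mathcal E'$. Any two candidates for $\mathcal D$ contain $\mathcal E'$ as a normal subsystem. By (c) and (6) for $\mathcal E'$, both lie in one saturated system in which $\mathcal E'$ is normal. They coincide by (F7).

*Part (d).* By (c), $N_{\mathcal F}(\mathcal E)$ does not depend on the choice of $\mathcal L$. The model $M$, with all subgroups of $S$ as objects, is a regular locality over $\mathcal F$ with trivial layer. For this choice, $\mathcal N=N_M(H)$.

*Parts (e) and (f).* The partial groups $\mathcal H$ and $\mathcal C$ centralize each other, as centralizing is symmetric [H4, Lemma 3.5]. So $\mathcal E$ and $C_{\mathcal F}(\mathcal E)$ commute, and in particular $\mathcal E\subseteq C_{\mathcal F}(Z)$. Weak invariance follows from (6), because $C_{\mathcal F_0}(\mathcal E)\trianglelefteq\mathcal F_0$ and $R\cap Z_0=Z$.

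Suppose $\mathcal E\subseteq C_{\mathcal F}(Y)$, so that $Y\le C_S(T)\le R$. For $Q\in\mathcal E^{cr}$ we have $QY\cap T=Q$. A $p'$-element of $\mathrm{Aut}_{\mathcal E}(Q)$, extended by the identity on $Y$, therefore lies in $A_{\mathcal F}(QY)$. By Corollary 7 this extension lies in $\mathcal F_0$. Alperin's theorem now gives $\mathcal E\subseteq C_{\mathcal F_0}(Y)$. Hence $Y\le S\cap Z_0=Z$ by (F7), proving (e).

If a saturated subsystem $\mathcal D$ over $Y$ commutes with $\mathcal E$, then also $\mathcal D\subseteq C_{\mathcal F}(T)\subseteq C_{\mathcal F_0}(T)$ by (b). So $\mathcal D$ and $\mathcal E$ commute in $\mathcal F_0$. By (F7) and (6), $\mathcal D\subseteq C_{\mathcal F_0}(\mathcal E)|_Z=C_{\mathcal F}(\mathcal E)$.

*Parts (g) and (h).* By (5) and Lemma 2, the $\mathcal F$-conjugates of $\mathcal E$ are the systems $\mathcal F(\mathcal H^g)$ with $g\in G$ and $T^g\le S$. The normalizer and centralizer in $S$ of such a conjugate are $S\cap X^g$ and $S\cap C_G(\mathcal H)^g$.

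We can choose $g$ with $S_0^g\le S$. As $C_G(\mathcal H)\trianglelefteq X$, these two groups are then Sylow in $X^g$ and $C_G(\mathcal H)^g$, respectively. Hence $\mathcal E$ is fully normalized exactly when $R=S_0$, and fully centralized exactly when $Z=Z_0$.

If $Z=Z_0$, then $C_{\mathcal F}(\mathcal E)=C_{\mathcal F_0}(\mathcal E)$ is saturated. The formula in (g) follows from (F7), since $C_{\mathcal F}(T)$ and $C_{\mathcal F_0}(T)$ agree on subgroups of $Z$ by (6) and (b). If $R=S_0$, then $Z=Z_0$ and $N_{\mathcal F}(\mathcal E)=\mathcal F_0$, so (h) follows from Theorem A. ∎
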